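\documentclass[oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aug}{\mathcal{A}ug}
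\newcommand{\Kch}{\mathcal{K}ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[The sheaf-augmentation correspondence for knots]{A short proof of the sheaf-augmentation correspondence for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gao's classification of simple sheaves along a knot conormal, and of his bijection between these sheaves up to local systems and augmentations. The cord values of an augmentation form a function on the knot group, and the corresponding representation is the span of its translates.
\end{abstract}

\maketitle

\section{Introduction}

The conormal bundle of a knot $K$ in $X=\bbR^3$ or $S^3$ is a conic Lagrangian in $T^*X$. The sheaves on $X$ with singular support in this Lagrangian and the zero section form a knot invariant \cite{KS,GKS}. Gao determined the sheaves which are simple along the conormal \cite[Theorem 3.7]{Ga1}. His list is the first result that we reprove.

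\begin{thm}[Theorem \ref{classify}]\label{main1}
The simple abelian sheaves microsupported along the conormal of $K$ fall into five disjoint, explicit families.
\end{thm}

The same conormal also gives rise to knot contact homology, whose degree zero part is Ng's framed cord algebra \cite{Ng1,Ng2}. Ring homomorphisms from this algebra to a field are called augmentations. Ng constructed augmentations from certain representations of the knot group $\pi_K$, the KCH representations. Cornwell showed that each augmentation $\epsilon$ with $\epsilon([e])\neq0$ comes from a unique irreducible one \cite{Co}. Gao then used sheaves to account for all augmentations \cite[Theorem 4.17]{Ga1}.

\begin{thm}[Theorem \ref{correspondence}]\label{main2}
There is a surjection from simple abelian sheaves to augmentations, which extends Ng's map on KCH representations. It becomes a bijection when sheaves are taken up to local systems. Each class of sheaves has exactly one representative in the left column below, and the right column describes its augmentation.
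\smallskip
\begin{center}
\begin{tabular}{|r|l|}
\hline
representative & augmentation \\
\hline
irreducible KCH representation & $\epsilon([e])\neq0$ \\
irreducible unipotent KCH representation & $\epsilon([e])=0$, some $\epsilon([\gamma])\neq0$ \\
rank one local system on $K$ & every $\epsilon([\gamma])=0$ \\
\hline
\end{tabular}
\end{center}
\end{thm}

Our proof rests on one identity. Regard an augmentation as the function $a(\gamma)=\epsilon([\gamma])$ on $\pi_K$, and let $\pi_K$ act on functions by right translation. If $m$ is the meridian, the skein relation of the cord algebra says that
\[
(1-m)\phi=\phi(e)\,a
\]
for every $\phi$ in the span of the translates of $a$. When $a\neq0$, it follows in a few lines that this span is irreducible and finite dimensional, and that it is the only irreducible representation of the required kind inducing $a$. The argument does not depend on whether $a(e)$ vanishes.

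\smallskip
We now compare this with earlier work.

In \cite{Ga1}, the first row of the table relies on Cornwell's theorem. The second row is obtained from a matrix of augmented values, attached to a choice of meridian generators. Inductions on word length show that the column space of the matrix carries a group action, and that this action returns the augmentation. The matrix construction is also the one used for links in \cite{Ga2,Ga3}, and in the recent paper \cite[Section 2.1]{GGLW}. Here the action is translation, so it needs no verification, and Cornwell's theorem is a consequence of the proof. There are two further savings. The augmentation of a sheaf is invariant by additivity of the trace, so we need neither complexes of sheaves nor a pairwise comparison of representatives. The classification needs no computation of extension groups.

Several ingredients are not ours. Recovering a representation from the translates of a matrix coefficient is classical: it underlies the Gelfand--Naimark--Segal construction and the minimal realization of a rational series \cite{BR}. The description of sheaves by linear data, the division into cases in the classification, and the trace formulas come from \cite{Ga1}, and we prove what we use. Checking the skein relation by factoring $1-m$ through a line is a suggestion of Guillermou \cite[Remark 4.5]{Ga1}. The removal of trivial subrepresentations and quotients goes back to \cite{Co}, and has a sheaf version in \cite{Ga3}. A related description of the cord algebra through perverse sheaves is given in \cite{BEY}.

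Apart from the dictionary between local systems and representations, we quote only the Wirtinger presentation and the two textbook facts on sheaves stated in Section \ref{sec:ss}.

\smallskip
Section \ref{sec:group} contains the main step, Proposition \ref{key}, which concerns only the knot group. Section \ref{sec:sheaves} classifies simple sheaves and reduces them modulo local systems. Section \ref{sec:aug} deduces the correspondence.

\begin{notation}
The following conventions remain in force.
\begin{itemize}
\item $K$ is a smooth oriented knot in $X=\bbR^3$ or $S^3$. The inclusions are $i\colon K\to X$ and $j\colon X\setminus K\to X$.
\item $k$ is an arbitrary field. As in \cite{Ga1}, stalks and representations are finite dimensional over $k$. The only exception is the space of functions in Section \ref{sec:skein}, together with its subspaces.
\item We write $\gamma x$ for the action of a group element $\gamma$ on a vector $x$.
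\end{itemize}
\end{notation}

\section{Representations of the knot group}\label{sec:group}

\subsection{Knot group}

Let $\pi_K=\pi_1(X\setminus K)$, with identity $e$ and with base point on the boundary of a tubular neighborhood of $K$. The meridian $m$ and the longitude $\ell$ lie on this torus, so they commute. By the Wirtinger presentation \cite[Chapter 3]{Ro}, $\pi_K$ is generated by finitely many conjugates
\[
m_t=g_tmg_t^{-1},\qquad t=1,\dots,N.
\]
In particular, \emph{a representation on which $m$ acts trivially is trivial}.

\subsection{KCH representations}

A representation $V$ of $\pi_K$ is \emph{KCH} if $m$ acts in some basis by $\diag(\mu_0,1,\dots,1)$ with $\mu_0\neq1$. It is \emph{unipotent KCH} if $m$ acts in some basis by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus I$. The same names apply to the associated local systems on $X\setminus K$.

In both cases $1-m$ has rank one. Following \cite{GGLW}, we then say that $V$ has \emph{microlocal rank one}. For any $V$ of microlocal rank one we can write
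\begin{equation}\label{fv}
(1-m)x=f(x)\,v,\qquad 0\neq f\in V^*,\quad 0\neq v\in V.
\end{equation}
If $f(v)\neq0$, then $V=kv\oplus\ker f$, and $V$ is KCH with $\mu_0=1-f(v)$. If $f(v)=0$, then $(1-m)^2=0$, and $V$ is unipotent KCH by the Jordan normal form.

\subsection{Skein functions}\label{sec:skein}

\begin{defn}
A \emph{skein function} is a function $a\colon\pi_K\to k$ such that
\begin{equation}\label{skein}
a(\gamma_1\gamma_2)-a(\gamma_1m\gamma_2)=a(\gamma_1)\,a(\gamma_2)\qquad\text{for all }\gamma_1,\gamma_2\in\pi_K.
\end{equation}
\end{defn}

For any representation $V$, put $a_V(\gamma)=\tr\big((1-m)\gamma\mid V\big)$. If $V$ has microlocal rank one, then $(1-m)\gamma$ is the operator $x\mapsto f(\gamma x)v$, and so
\begin{equation}\label{coefficient}
a_V(\gamma)=f(\gamma v).
\end{equation}
This is a skein function, because $f\big(\gamma_1(1-m)\gamma_2v\big)=f(\gamma_1v)f(\gamma_2v)$. Note that $V$ is KCH if $a_V(e)\neq0$, and unipotent KCH if $a_V(e)=0$.

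\begin{prop}\label{key}
The map $V\mapsto a_V$ is a bijection from isomorphism classes of irreducible representations of microlocal rank one to nonzero skein functions.
\end{prop}

\begin{proof}
Let $\pi_K$ act on the space $k^{\pi_K}$ of all functions by $(g\phi)(\gamma)=\phi(\gamma g)$. For a function $a$, let $V_a$ be the span of its translates $ga$.

(1) Injectivity. Let $V$ be irreducible of microlocal rank one. The map
\[
\Phi\colon V\to k^{\pi_K},\qquad \Phi(x)(\gamma)=f(\gamma x),
\]
is equivariant. It is nonzero because $f\neq0$, hence it is injective. The vector $v$ generates $V$, and $\Phi(v)=a_V$. Therefore $a_V\neq0$ and $V\cong V_{a_V}$.

(2) Surjectivity. Let $a$ be a nonzero skein function. Then
\begin{equation}\label{identity}
(1-m)\phi=\phi(e)\,a\qquad\text{for all }\phi\in V_a.
\end{equation}
Indeed, both sides are linear in $\phi$, and for $\phi=ga$ the values at $\gamma$ agree by \eqref{skein} with $(\gamma_1,\gamma_2)=(\gamma,g)$.

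A nonzero subrepresentation of $V_a$ contains, after translation, a function $\phi$ with $\phi(e)\neq0$. By \eqref{identity} it contains $a$, so it equals $V_a$. Thus $V_a$ is irreducible, and the image of $1-m$ is the line $ka$.

Conjugating, we see that $1-m_t$ has image $k\,g_ta$, and so does $1-m_t^{-1}=-(1-m_t)m_t^{-1}$. Hence $g_1a,\dots,g_Na$ span a nonzero subrepresentation, and $\dim V_a\leq N$.

Finally, \eqref{identity} is \eqref{fv} with $v=a$ and $f(\phi)=\phi(e)$. By \eqref{coefficient}, $a_{V_a}(\gamma)=(\gamma a)(e)=a(\gamma)$.
\end{proof}

\begin{rmk}
Restricting functions to the points $g_t^{-1}$ takes $g_sa$ to the column $\big(a(g_t^{-1}g_s)\big)_t$. These are the columns of the matrix in \cite[Section 4.3]{Ga1}, so $V_a$ is a coordinate-free form of the representation built there. For KCH representations, the bound $\dim V_a\leq N$ is due to Cornwell \cite{Co}.
\end{rmk}

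\section{Sheaves}\label{sec:sheaves}

\subsection{Singular support}\label{sec:ss}

Let $\Lambda_K$ be the conormal bundle of $K$ minus the zero section. Let $Mod_{\Lambda_K}(X)$ be the category of sheaves $\cF$ of $k$-vector spaces whose singular support $SS(\cF)$ lies in the union of $\Lambda_K$ and the zero section. We use two standard facts.

\begin{itemize}
\item[(A)] \cite[Proposition 5.4.5]{KS} Let $p\colon Y\to B$ be a submersion and $\cF$ a sheaf on $Y$. All covectors in $SS(\cF)$ vanish on $\ker dp$ if and only if $\cF$ is locally constant on each fiber of $p$. In particular, $SS(\cF)$ lies in the zero section if and only if $\cF$ is locally constant.
\item[(B)] \cite[Expos\'e IV, 9.5]{SGA} Sheaves $\cF$ on $X$ are equivalent to triples consisting of a sheaf $\cH$ on $X\setminus K$, a sheaf $\cG$ on $K$, and a morphism $\cG\to i^{-1}j_*\cH$. Here $\cH=j^{-1}\cF$, $\cG=i^{-1}\cF$, and the morphism is the restriction of $\cF\to j_*j^{-1}\cF$.
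\end{itemize}

\begin{lem}\label{dictionary}
The category $Mod_{\Lambda_K}(X)$ is equivalent to the category of linear maps $T\colon W\to V$, where $V$ is a representation of $\pi_K$, $W$ is a vector space with an automorphism also denoted by $\ell$, and
\[
T\ell=\ell T,\qquad mT=T.
\]
The spaces $W$ and $V$ are the stalks on and off $K$, so exactness can be tested on them.
\end{lem}

\begin{proof}
Cover $K$ by charts $\bbR^2\times\bbR$ in which $K=\{0\}\times\bbR$. The condition on $SS(\cF)$ says that it lies in the zero section off $K$, and that it annihilates the $\bbR$-direction in each chart. By (A), the first condition means that $\cH$ is locally constant. Given this, (A) for the projection to $\bbR^2$ shows that the second means that $\cG$ is locally constant.

Let $V$ and $W$ be the monodromy representations of $\cH$ and $\cG$. For a disk $D$ about $0$ and an interval $J$, the fundamental group of $(D\setminus\{0\})\times J$ is generated by a meridian. So $i^{-1}j_*\cH$ is the local system with fiber $V^m=\ker(1-m)$ and monodromy $\ell$. The morphism in (B) is therefore an $\ell$-equivariant map $W\to V^m$.
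\end{proof}

We write $\cF=(W\to V)$ from now on. Let $\cE$ be the local system on $X\setminus K$ with monodromy $V$. Let $\cG_\alpha$ be the rank one local system on $K$ with monodromy $\alpha\in k^*$. Then
\[
j_*\cE=(V^m\hookrightarrow V),\qquad j_!k_{X\setminus K}=(0\to k),\qquad i_*\cG_\alpha=(k\to0),
\]
with $\ell=\alpha$ in the last case. If $T$ is bijective, then $m$ acts trivially on $V$, so all the actions are trivial and $\cF$ is constant. Since $X$ is simply connected, \emph{$\cF$ is a local system on $X$ exactly when $T$ is bijective}.

\subsection{Classification}

As in \cite[Definition 3.4]{Ga1}, the sheaf $\cF$ is \emph{simple} if
\[
\dim\ker T+\dim\coker T=1.
\]
We denote the set of isomorphism classes of simple sheaves by $\cS$.

\begin{thm}\label{classify}
The simple sheaves are the sheaves of the following five types, where $\cL_X$ is a local system on $X$. No sheaf has two types.
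\begin{enumerate}
\item $\cL_X\oplus j_!k_{X\setminus K}$.
\item $j_*\cE$, with $\cE$ a KCH local system.
\item $j_*\cE$, with $\cE$ a unipotent KCH local system.
\item $\cL_X\oplus i_*\cG_\alpha$, with $\alpha\in k^*$.
\item $\cL_X\oplus\cF'$, with $0\to i_*k_K\to\cF'\to k_X\to0$ a non-split extension.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cF$ be simple, and suppose first that $T$ is injective. Then $W\subset V^m\subset V$, and $W$ is a hyperplane. If $V^m=V$, the action is trivial, and a line complementary to $W$ gives type (1). If $V^m=W$, then $\cF=j_*\cE$ with $\cE$ of microlocal rank one, which is type (2) or (3).

Suppose now that $T$ is surjective, with kernel a line $L$. Since $mT=T$, the representation $V$ is trivial. Hence $\ell-1$ maps $W$ into $L$, and $W_0=\ker(\ell-1)$ has codimension at most one in $W$.

If $TW_0=V$, choose $W_1\subset W_0$ mapping isomorphically onto $V$. Then $\cF=(W_1\to V)\oplus(L\to0)$, which is type (4).

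Otherwise $W_0+L\neq W$, so $W_0$ is a hyperplane containing $L$. Write $W_0=W_1\oplus L$ and $W=W_0\oplus kw$. Then
\[
\cF=(W_1\to TW_1)\oplus(L\oplus kw\to k\,Tw).
\]
The first summand is constant. The second is an extension of $k_X$ by $i_*k_K$, and it does not split because $\ell w\neq w$. This is type (5).

Conversely, the listed sheaves are simple by inspection of $T$. In types (1), (2) and (3), $T$ is injective, and $m$ is respectively the identity, a nontrivial diagonalizable operator, and a nontrivial unipotent operator. In types (4) and (5), $T$ is surjective. The equality $TW_0=V$ holds in type (4), and it fails in type (5) because it would split the extension. So the types are disjoint.
\end{proof}

\subsection{Moduli}

Write $\cF_1\sim\cF_2$ if two simple sheaves $\cF_1,\cF_2$ are terms of a short exact sequence whose remaining term, in any of the three positions, is a local system on $X$. The set $\cM$ of \emph{simple sheaves up to local systems} is the quotient of $\cS$ by the equivalence relation that $\sim$ generates \cite[Definition 3.8]{Ga1}.

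Let $\cR\subset\cS$ consist of the sheaves $j_*\cE$, with $\cE$ irreducible of microlocal rank one, and the sheaves $i_*\cG_\alpha$.

\begin{lem}\label{reduction}
The map $\cR\to\cM$ is surjective.
\end{lem}

\begin{proof}
Let $\cF$ be simple. If $T$ is surjective, the quotient of $\cF$ by its subsheaf $(\ker T\to0)=i_*\cG_\alpha$ is constant. Hence $\cF\sim i_*\cG_\alpha$.

If $T$ is injective, we induct on $\dim V$. A proper nonzero subrepresentation $U\subset V$ gives an exact sequence
\[
0\longrightarrow(U\cap W\to U)\longrightarrow\cF\longrightarrow\big(W/(U\cap W)\to V/U\big)\longrightarrow0.
\]
The two outer maps are injective, and the dimensions of their cokernels add up to one. So one outer sheaf is constant, and the other is simple and equivalent to $\cF$. The induction hypothesis applies to the latter.

If $V$ is irreducible, Theorem \ref{classify} shows that $\cF\in\cR$ or $\cF=j_!k_{X\setminus K}$. In the second case, the sequence $0\to j_!k_{X\setminus K}\to k_X\to i_*k_K\to0$ gives $\cF\sim i_*\cG_1$.
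\end{proof}

\begin{rmk}
Quotients are needed here as well as subrepresentations. The span of the images of the operators $1-m_t$ is said to be irreducible in \cite[Section 2.2]{Ga1}, but this can fail. For the trefoil group $\langle m_1,m_2\mid m_1m_2m_1=m_2m_1m_2\rangle$, take
\[
m_1=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad m_2=\begin{pmatrix}1&1\\0&z\end{pmatrix},\qquad z\in\bbC,\quad z^2-z+1=0.
\]
The two images span $\bbC^2$, while the first basis vector is fixed. This does not affect the statement of either main theorem.
\end{rmk}

\section{Augmentations}\label{sec:aug}

\subsection{From sheaves to augmentations}

The \emph{framed cord algebra} $\cP_K$ is the $\bbZ[\lambda^{\pm1},\mu^{\pm1}]$-algebra with a generator $[\gamma]$ for each $\gamma\in\pi_K$, subject to
\begin{gather}
[e]=1-\mu,\label{rel1}\\
[m\gamma]=[\gamma m]=\mu[\gamma],\qquad[\ell\gamma]=[\gamma\ell]=\lambda[\gamma],\label{rel2}\\
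[\gamma_1\gamma_2]-[\gamma_1m\gamma_2]=[\gamma_1][\gamma_2].\label{rel3}
\end{gather}
An \emph{augmentation} is a unital ring homomorphism $\epsilon\colon\cP_K\to k$. They form a set $\Aug$.

For any $\cF=(W\to V)$, put
\[
\chi(\cF)=\dim V-\dim W,\qquad\tau(\cF)=\tr(\ell\mid V)-\tr(\ell\mid W).
\]
If $\cF$ is simple, then $\chi(\cF)=\pm1$, and we define
\begin{equation}\label{augdef}
\epsilon_\cF([\gamma])=\chi(\cF)\,a_V(\gamma),\qquad\epsilon_\cF(\lambda)=\chi(\cF)\,\tau(\cF),\qquad\epsilon_\cF(\mu)=1-\epsilon_\cF([e]).
\end{equation}

\begin{prop}\label{sheaftoaug}
For a simple sheaf $\cF$, the formulas \eqref{augdef} define an augmentation. It depends only on the class of $\cF$ in $\cM$.
\end{prop}

\begin{proof}
The number $\lambda_0=\epsilon_\cF(\lambda)$ is the scalar by which $\ell$ acts on the line $\ker T\oplus\coker T$, so it is nonzero. Relation \eqref{rel1} holds by definition. If $V$ is trivial, then $a_V=0$ and $\epsilon_\cF(\mu)=1$, and the other relations read $0=0$.

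Otherwise $\cF$ has type (2) or (3). Then $W=\ker f$ and $\epsilon_\cF([\gamma])=f(\gamma v)$, which we have seen is a skein function. This gives \eqref{rel3}. With $\mu_0=\epsilon_\cF(\mu)=1-f(v)$, we have
\[
f\circ m=\mu_0f,\qquad mv=\mu_0v,\qquad f\circ\ell=\lambda_0f,\qquad\ell v=\lambda_0v.
\]
The first two identities follow from \eqref{fv}. The third holds because $f$ identifies $\coker T$ with $k$. The fourth follows from the third, since $\ell$ commutes with $1-m$. Together they give \eqref{rel2} and $\mu_0\neq0$.

The quantities $\chi$, $\tau$ and $a_V$ are additive in short exact sequences, and they vanish on local systems on $X$. So if $\cF_1\sim\cF_2$, passing from $\cF_1$ to $\cF_2$ either preserves all three or negates all three. The products in \eqref{augdef} do not change.
\end{proof}

\subsection{The correspondence}

Let $\Kch$ be the set of isomorphism classes of KCH representations, and $\Kch^{irr}$ the subset of irreducible ones. Given a KCH representation $\rho$, take a basis with $\rho(m)=\diag(\mu_0,1,\dots,1)$. Ng's augmentation is
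\begin{equation}\label{Ngmap}
\epsilon_\rho(\mu)=\mu_0,\qquad\epsilon_\rho(\lambda)=\rho(\ell)_{11},\qquad\epsilon_\rho([\gamma])=(1-\mu_0)\,\rho(\gamma)_{11}.
\end{equation}

\begin{thm}\label{correspondence}
(1) The maps $\cE\mapsto j_*\cE$ and $\cF\mapsto\epsilon_\cF$ give a factorization
\[
\Kch\hookrightarrow\cS\twoheadrightarrow\Aug
\]
of Ng's map \eqref{Ngmap}.

(2) They induce
\[
\Kch^{irr}\hookrightarrow\cM\xrightarrow{\ \sim\ }\Aug.
\]
Each class in $\cM$ has exactly one representative in $\cR$, and the bijection is as follows.
\smallskip
\begin{center}
\begin{tabular}{|r|l|}
\hline
$\cF\in\cR$ & $\epsilon=\epsilon_\cF$ \\
\hline
$j_*\cE$, $\cE$ irreducible KCH & $\epsilon([e])\neq0$ \\
$j_*\cE$, $\cE$ irreducible unipotent KCH & $\epsilon([e])=0$, some $\epsilon([\gamma])\neq0$ \\
$i_*\cG_\alpha$ & every $\epsilon([\gamma])=0$, and $\epsilon(\lambda)=\alpha$ \\
\hline
\end{tabular}
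\end{center}
\end{thm}

\begin{proof}
Since $j^{-1}j_*\cE=\cE$, the map $\cE\mapsto j_*\cE$ is injective on isomorphism classes. In the basis used for \eqref{Ngmap}, we may take $f$ to be the first coordinate and $v$ to be $1-\mu_0$ times the first basis vector. Then \eqref{coefficient} and $\ell v=\lambda_0v$ give $\epsilon_{j_*\cE}=\epsilon_\rho$.

We claim that the composite $\cR\to\cM\to\Aug$ is bijective. Let $\epsilon$ be an augmentation. By \eqref{rel3}, $a(\gamma)=\epsilon([\gamma])$ is a skein function. The skein function of $j_*\cE\in\cR$ is $a_V$, which is nonzero by Proposition \ref{key}. That of $i_*\cG_\alpha$ is zero.

Suppose $a(\gamma)\neq0$ for some $\gamma$. Then $\epsilon$ is the only augmentation with skein function $a$, because $\epsilon(\mu)=1-a(e)$ and $\epsilon(\lambda)=a(\ell\gamma)/a(\gamma)$. By Proposition \ref{key}, exactly one member of $\cR$ has skein function $a$, and this is the unique preimage of $\epsilon$. Its representation is KCH if $a(e)\neq0$, and unipotent KCH if $a(e)=0$.

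Suppose $a=0$. Then $\epsilon(\mu)=1$, so $\epsilon$ is determined by $\alpha=\epsilon(\lambda)\in k^*$. Its unique preimage is $i_*\cG_\alpha$.

This proves the claim and the table. As $\cR\to\cM$ is surjective by Lemma \ref{reduction}, both $\cR\to\cM$ and $\cM\to\Aug$ are bijections. It follows that $\cS\to\Aug$ is surjective and that $\Kch^{irr}\to\cM$ is injective.
\end{proof}

\begin{rmk}
The formulas \eqref{augdef} are the signed formulas of \cite[Section 4.1]{Ga1}, which define the map on $\cM$ there. They are unchanged by a degree shift, and the third row is written as $i_*\cG_\alpha[-1]$ in \cite{Ga1}. The preliminary formulas of \cite[Definition 4.3]{Ga1} omit the factor $\chi(\cF)$. This matters only when $T$ is surjective, where $a_V=0$ and the effect is to negate $\epsilon_\cF(\lambda)$. Part (1) of the theorem holds for that convention too, with $i_*\cG_{-\alpha}$ in place of $i_*\cG_\alpha$.
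\end{rmk}

\end{document}
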